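\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}{Question}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\title[A Sharp Restricted Variable Warning's Second Theorem]{A Sharp Form of Warning's Second Theorem with Restricted Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark, Forrow and Schmitt bounded from below the number of solutions in a grid of a solvable system of polynomial congruences modulo powers of a prime ideal. We prove a stronger bound, which needs no hypothesis on the grid, and we match it with constructions. Over $\F_{p^\ell}$, a system of total degree $d$ with a zero in a grid vanishes on at least the fraction $\prod_{k<\ell}(1+p^k)^{-(p-1)d}$ of that grid. If each of the $n$ sides has $a=p^\kappa$ elements, it has at least $a^{n-d-(p-1)(\ell-\kappa)d}$ zeros there. Both bounds are attained in all degrees. In any number field we find the least possible fraction exactly, in terms of the total degree at each modulus, for all powers of all but finitely many primes. For prescribed side lengths we find its logarithm up to a constant factor.
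\end{abstract}

\maketitle

\noindent
Throughout, $K$ is a number field, $R$ is its ring of integers, and $\pp$ is a prime of $R$ with ramification index $e$ and residue field $\F_q$, where $q=p^\ell$.

\medskip\noindent
A \textbf{grid} is a product $A=\prod_{i=1}^n A_i$ of nonempty finite sets, and we write $a_i=\#A_i$. The \textbf{multiplicity} of a grid in $R^n$ is the largest number of elements of one $A_i$ in one residue class modulo $\pp$. The number of solutions in $A$ of the system under discussion is denoted by $\zz_A$.

\section{Introduction}

In 1935 Warning showed that over a finite field, a single solution of a system of small degree brings many others with it.

\begin{thm}[Warning's Second Theorem \cite{Wa35}]\label{W2}
If $P_1,\ldots,P_r\in\F_q[X_1,\ldots,X_n]$ have degrees adding up to $d$ and have a common zero in $\F_q^n$, then they have at least $q^{n-d}$ common zeros there.
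\end{thm}

Combinatorial problems call for versions in which the variables run over a grid and the equations become congruences. By a \textbf{system} we mean a list of congruences
\[ P_j(x)\equiv 0 \pmod{\pp^{v_j}},\qquad P_j\in R[X_1,\ldots,X_n],\quad \deg P_j\le d_j\qquad(1\le j\le r), \]
with $d_j,v_j\in\Z^+$. We put $d=\sum_j d_j$. Schanuel \cite{Sc74}, Schauz \cite{Sc08} and Brink \cite{Br11} found conditions under which $\zz_A\ne1$. Clark, Forrow and Schmitt then obtained a lower bound from the Alon--F\"uredi Theorem \cite{AF93}. Let $\mm(a_1,\ldots,a_n;N)$ be the least product of integers $1\le y_i\le a_i$ with $\sum_i y_i\ge N$.

\begin{thm}[Clark--Forrow--Schmitt {\cite[Thm. 1.6]{CFS17}}]\label{CFS}
If $A$ has multiplicity $1$, then $\zz_A=0$ or
\[ \zz_A\ge \mm\Big(a_1,\ldots,a_n;\ \sum_{i} a_i-\sum_{j}(q^{v_j}-1)d_j\Big). \]
\end{thm}

Clark \cite{Cl18} later allowed each $P_j$ a set of target values; for a single target his bound is again that of Theorem \ref{CFS}. Bishnoi, Clark, Potukuchi and Schmitt \cite{BCPS18} refined the Alon--F\"uredi Theorem using the degrees in the individual variables. More is known on special domains. Heath-Brown \cite{HB11} sharpened Theorem \ref{W2} on $\F_q^n$, and there are divisibility theorems for $\zz_A$ on additive subgroups \cite{AM21}, on other structured grids \cite{BC22}, and on suitable complete residue systems \cite{Gr23}, \cite{CW23}, \cite{LC23}. For a general grid and a general system, Theorem \ref{CFS} is the best published bound that we know.

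When every $v_j$ is $1$, the constant $q-1$ in Theorem \ref{CFS} cannot be lowered, because Theorem \ref{W2} is sharp. Nevertheless, over non-prime fields the bound can be far from the truth, because of the way it depends on the $a_i$. Here is what our results say over a finite field.

\begin{thm}[Finite Field Case]\label{FIELD}
Let $P_1,\ldots,P_r\in\F_q[X_1,\ldots,X_n]$ have degrees at most $d_1,\ldots,d_r$, and let $A\subset\F_q^n$ be a grid containing a common zero. \\
a) We have $\displaystyle \zz_A\ge \#A\cdot\prod_{k=0}^{\ell-1}(1+p^k)^{-(p-1)d}$. \\
b) If every $a_i$ equals $a=p^\kappa$, with $1\le\kappa\le\ell$, then $\zz_A\ge a^{\,n-d-(p-1)(\ell-\kappa)d}$. \\
c) Both bounds are attained for all $q,\kappa,d_1,\ldots,d_r$ and all $n\ge \ell(p-1)d$.
\end{thm}

The case $\kappa=\ell$ of part b) is Theorem \ref{W2}. In part a), Theorem \ref{CFS} guarantees only the fraction $2^{-(q-1)d}$. In part b) it loses about $d(q-1)/(a-1)$ in the exponent, whereas the true loss is logarithmic in $q/a$. For $q=1024$ and $a=32$, it gives $32^{n-33d}$ and the truth is $32^{n-6d}$.

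The general bound is the value of a game with coins. For $0\le s<e$ put $m_s(v)=\lceil (v-s)/e\rceil$. These are non-negative integers with sum $v$. Define
\begin{gather*}
M=\sum_{j} d_j\big(p^{m_0(v_j)}-1\big),\qquad E=\sum_{j} d_j\big(p^{m_0(v_j)-1}-1\big),\\
J=\ell\sum_{j} d_j\sum_{s=1}^{e-1}\big(p^{m_s(v_j)}-1\big).
\end{gather*}
These numbers depend only on the \textbf{profile} of the system, by which we mean the total degree $\sum_{j:\,v_j=v}d_j$ at each modulus $\pp^v$. We have $E=0$ exactly when all $v_j\le e$. If all $v_j=1$, then $M=(p-1)d$ and $J=E=0$.

The \textbf{purse} of the system holds $M$ coins of each of the values $1,p,\ldots,p^{\ell-1}$, together with $J$ \textbf{jokers} of value $\infty$. For each $k$ we may, at most $E$ times, \textbf{trade} $p$ coins of value $p^k$ for one more joker. We then put some of the coins and jokers into $n$ bins. The vector $c=(c_1,\ldots,c_n)$ of the total values in the bins is a \textbf{payment}. Put
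\[ \cc_\mu(a_1,\ldots,a_n)=\min_{\text{payments } c}\ \prod_{i=1}^n\max(1,\ a_i-\mu c_i). \]

\begin{thm}[Main Theorem]\label{MAIN}
Consider any system and any grid $A\subset R^n$, say of multiplicity at most $\mu$. \\
a) We have $\zz_A=0$ or $\zz_A\ge\cc_\mu(a_1,\ldots,a_n)$. \\
b) For $\mu=1$ this bound is always at least as large as that of Theorem \ref{CFS}.
\end{thm}

The next two theorems show how sharp this is. The first determines the least fraction of a grid that a solvable system can occupy. A side of a grid of multiplicity $\mu$ has at most $\mu q$ elements, so taking $a=\mu q$ below puts no restriction on the sizes.

\begin{thm}[Optimal Density]\label{DENSITY}
Let $a,\mu\in\Z^+$ with $a\le\mu q$, and put
\[ u_k=\min(a,\ 1+\mu p^k),\qquad \Gamma=a^J(u_0u_1\cdots u_{\ell-1})^M. \]
Consider grids $A$ of multiplicity at most $\mu$ with all $a_i\le a$. \\
a) If $E=0$ or $a\le(1+\mu)^p$, then $\zz_A=0$ or $\zz_A\ge\#A/\Gamma$. \\
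b) In all cases, $\zz_A=0$ or $\zz_A\ge\#A/\Gamma^{1+1/p}$. \\
c) For every profile there are a system and such a grid with $\zz_A=1$ and $\#A=\Gamma$.
\end{thm}

Since $(1+\mu)^p\ge2^p\mu$, part a) applies whenever $q\le 2^p$. This covers every prime of $\Q$ and all but finitely many primes of any given $K$.

The second theorem concerns prescribed sizes. Fix a profile and integers $1\le a_i\le q$. Let $\zeta$ be the least positive value of $\zz_A$ over all systems with this profile and all grids of multiplicity $1$ with these sizes.

\begin{thm}[Prescribed Sizes]\label{SIZES}
\mbox{}\\
a) Suppose that every $a_i$ equals $a\ge2$, and that $E=0$ or $a\le p$. Then
\[ \zeta\ge a^{n-\nu},\qquad\text{where}\quad \nu=J+M\sum_{k=0}^{\ell-1}\min\Big(1,\frac{p^k}{a-1}\Big). \]
b) If moreover $a=p^\kappa$, then $\nu=J+M(\ell-\kappa)+\frac{M}{p-1}$ and $\zeta=a^{\max(0,\,n-\nu)}$. \\
c) For all sizes and all profiles, with $\cc=\cc_1(a_1,\ldots,a_n)$,
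\[ \log\frac{a_1\cdots a_n}{\zeta}\ \le\ \log\frac{a_1\cdots a_n}{\cc}\ \le\ C\log\frac{a_1\cdots a_n}{\zeta}. \]
One may take $C=7$ if $E=0$, $C=8$ if $e>1$, and $C=7+\ell$ in every case.
\end{thm}

Our extremal systems can have any prescribed degrees $d_j$ at the modulus $\pp$. At higher moduli they consist of linear congruences, so there we claim optimality only among bounds that depend on the profile. We do not determine $\zeta$ exactly for all sizes, and we do not know whether the hypothesis of Theorem \ref{DENSITY}a) can be dropped. The obvious way to drop it would be to prove Theorem \ref{MAIN} without trades, and we show that this statement is false.

The proof rests on the factorization $f^{q-1}=\prod_{k<\ell}(f^{p-1})^{p^k}$. Counting base $p$ digits is an old idea in this subject \cite{Ax64}, \cite{MM95}, and Eliahou and Kervaire used it for sumsets \cite{EK98}. Here we record which variable receives each digit and weigh this against the size of the corresponding side of the grid. Higher moduli are treated with Witt vectors, as in \cite{Sc74} and \cite{CW23}. We note that the case $a=2$ of Theorem \ref{DENSITY}a) can also be obtained by restriction of scalars from the Boolean case of Theorem \ref{CFS} over $\Q$.

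The tools are collected in \S2. The theorems above are proved in \S3, and \S4 gives three applications.

\section{Preliminaries}

\subsection{Coins in Bins}

\begin{lemma}\label{COINS}
Let $c$ be a payment and put $y_i=\max(1,a_i-\mu c_i)$. \\
a) If $\mu=1$ and all $a_i\le q$, then $\sum_i(a_i-y_i)\le\sum_j(q^{v_j}-1)d_j$. \\
b) If all $a_i\le a\le\mu q$, then in the notation of Theorem \ref{DENSITY},
\[ \prod_{i=1}^n\frac{a_i}{y_i}\ \le\ \Gamma\prod_{k=0}^{\ell-1}\max\big(1,\,a/u_k^p\big)^E\ \le\ \Gamma^{1+1/p}. \]
c) If $\mu=1$, $a_i\ge2$ and $\tau_i=\min\big(1,c_i/(a_i-1)\big)$, then $y_i\ge a_i^{1-\tau_i}$.
\end{lemma}

\begin{proof}
Note first that $M-pE=(p-1)d$.

a) We have $a_i-y_i\le\min(c_i,q-1)$. Count an original joker as $q-1$ and a traded joker as $q$. No trade then lowers the total value of the purse, so
\[ \sum_i(a_i-y_i)\le (q-1)J+\sum_{k<\ell}\big((M-pE)p^k+Eq\big)=(q-1)d+q\ell E+(q-1)J. \]
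This is linear in the $d_j$, so it is enough to treat one congruence with $d=1$. Write $m_s=m_s(v)$. Bernoulli's inequality gives $\ell(p^m-1)\le q^m-1$ for $m\ge0$. Hence the right side is at most
\[ (q-1)+q(q^{m_0-1}-1)+(q-1)\sum_{s\ge1}(q^{m_s}-1)\le (q^{m_0}-1)+q^{m_0}(q^{v-m_0}-1)=q^v-1. \]

b) Since $a_i\le y_i+\mu c_i\le y_i(1+\mu c_i)$, we have $a_i/y_i\le\min(a,1+\mu c_i)$. This is at most the product of a factor $u_k$ for each coin $p^k$ in bin $i$ and a factor $a$ for each joker in it. A trade replaces $u_k^p$ by $a$, and the first inequality follows.

Next we claim that $u_k^p\,u_{\ell-1-k}\ge a$. This is clear if $u_k$ or $u_{\ell-1-k}$ equals $a$. Otherwise $u_k^p\ge\mu p^{k+1}$ and $u_{\ell-1-k}\ge p^{\ell-1-k}$, so the product is at least $\mu q\ge a$. Thus $\max(1,a/u_k^p)\le u_{\ell-1-k}$, and the second inequality follows from $E\le M/p$.

c) We have $y_i=(1-\tau_i)a_i+\tau_i$. Apply the weighted inequality of arithmetic and geometric means.
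\end{proof}

\subsection{The Footprint Bound}

In place of the Alon--F\"uredi Theorem we use a form of the footprint bound of coding theory \cite{GH00}.

\begin{lemma}\label{FOOT}
Let $F$ be a field and $A$ a grid. For each $i$ let
\[ V_i(0)\subset V_i(1)\subset\cdots\subset V_i(\infty)=F^{A_i} \]
be subspaces such that every nonzero function in $V_i(t)$ is nonzero at $w_i(t)$ or more points. Let $\mathcal C\subset\{0,1,\ldots,\infty\}^n$. Let $f:A\to F$ be a nonzero linear combination of products $f_1(x_1)\cdots f_n(x_n)$, for each of which there is $c\in\mathcal C$ with $f_i\in V_i(c_i)$ for all $i$. Then for some $c\in\mathcal C$, the function $f$ is nonzero at $\prod_i w_i(c_i)$ or more points.
\end{lemma}

\begin{proof}
Choose a basis $\phi_{i,1},\ldots,\phi_{i,a_i}$ of $F^{A_i}$ such that each $V_i(t)$ is spanned by an initial segment. Expand $f$ in the basis of products $\prod_i\phi_{i,h_i}(x_i)$, and let $(h_1,\ldots,h_n)$ be the lexicographically largest index that occurs. It occurs in the expansion of one of the given products, so there is $c\in\mathcal C$ with $\phi_{i,h_i}\in V_i(c_i)$ for all $i$.

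We show by induction on $n$ that any function with this leading index has at least $\prod_iw_i(c_i)$ nonzero values. The case $n=0$ is trivial. Write
\[ f=\sum_{h\le h_1}\phi_{1,h}(x_1)\,g_h(x_2,\ldots,x_n). \]
The function $g_{h_1}$ has leading index $(h_2,\ldots,h_n)$, so it is nonzero at $\prod_{i\ge2}w_i(c_i)$ or more points $x'$. For each of them, $f(\cdot,x')$ is a nonzero element of $V_1(c_1)$.
\end{proof}

\subsection{Witt Coordinates}

We use standard facts from \cite[Ch. II]{Se79}. Let $W=W(\F_q)$ be the ring of Witt vectors, and write $[y]$ for the Teichm\"uller lift of $y$, taken coordinatewise for tuples. Let $\OO$ be the completion of $R$ at $\pp$, with uniformizer $\pi$. Then $\OO=\bigoplus_{s=0}^{e-1}W\pi^s$. The nonzero terms of a sum $\sum_s w_s\pi^s$ have distinct valuations, so
\begin{equation}\label{SPLIT}
\sum_{s=0}^{e-1} w_s\pi^s\in\pi^v\OO\quad\iff\quad w_s\in p^{m_s(v)}W\ \text{ for all } s.
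\end{equation}

\begin{lemma}\label{WITT}
Let $T$ and $U$ be finite families of variables, and let $Q\in W[T,U]$ have degree at most $\delta$. There are $Q_0,Q_1,\ldots\in\F_q[T,U]$ such that: \\
a) $\deg Q_h\le p^h\delta$. \\
b) For $y$ with coordinates in $\F_q$, we have $Q([y])\in p^mW$ if and only if $Q_h(y)=0$ for all $h<m$. \\
c) If every monomial of $Q$ involving a variable from $U$ has its coefficient in $pW$, then $Q_0\in\F_q[T]$ and every $Q_h$ lies in $\F_q[T,U^p]$.
\end{lemma}

\begin{proof}
Write $Q=\sum_\omega\gamma_\omega\,\omega$ as a sum over monomials $\omega$, and define
\[ (Q_0,Q_1,\ldots)=\sum_\omega\gamma_\omega[\omega]\ \in\ W(\F_q[T,U]). \]
If $\gamma=(\gamma_0,\gamma_1,\ldots)$, then $\gamma[\omega]=(\gamma_0\omega,\gamma_1\omega^p,\gamma_2\omega^{p^2},\ldots)$. The $h$th Witt addition polynomial is homogeneous of weight $p^h$ when $i$th coordinates have weight $p^i$. This gives a). By functoriality $Q([y])=(Q_0(y),Q_1(y),\ldots)$, and $p^mW$ consists of the vectors whose first $m$ coordinates vanish. This gives b). Under the hypothesis of c), the zeroth coordinate of $\gamma_\omega$ vanishes whenever $\omega$ involves $U$. So every summand lies in the subring $W(\F_q[T,U^p])$ and has its zeroth coordinate in $\F_q[T]$.
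\end{proof}

\subsection{Grids With One Solution}

All our extremal examples come from the next lemma. Call a payment \textbf{plain} if it uses no trades and gives no bin more than $p-1$ coins of the same value.

\begin{lemma}\label{BUILD}
Let $c$ be a plain payment from the purse of one linear congruence modulo $\pp^v$. Suppose that $1\le a_i\le\min(1+\mu c_i,\ \mu q)$ for all $i$. Then there is a grid $A\ni0$ with sizes $a_i$ and multiplicity at most $\mu$ in which
\[ x_1+\cdots+x_n\equiv0\pmod{\pp^v} \]
has only the solution $0$.
\end{lemma}

\begin{proof}
Let $\theta_0,\ldots,\theta_{\ell-1}$ be a $\Z_p$-basis of $W$. By (\ref{SPLIT}),
\[ R/\pp^v=\bigoplus_{s,k}\big(\Z/p^{m_s(v)}\Z\big)\,\theta_k\pi^s. \]
Order the positions $(s,k)$ lexicographically. The \emph{leading position} of a nonzero element is the last position at which it has a nonzero coordinate. Let $\Theta$ be the set of sums $\sum_k\xi_k\theta_k$ with $0\le\xi_k\le p-1$. It maps bijectively onto $\F_q$. Label the $J$ jokers by the positions $(s,k)$ with $s\ge1$, using each label $p^{m_s(v)}-1$ times.

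Suppose that bin $i$ holds no joker and holds $n_{ik}\le p-1$ coins of value $p^k$. Let $B_i$ consist of the nonzero elements of $\Theta$ whose last nonzero digit $\xi_k$ is at most $n_{ik}$. Then $\#B_i=\sum_kn_{ik}p^k=c_i$. Lift each element of $B_i$ to $\mu$ distinct elements of $R$ and adjoin $0$. This gives a set of size $1+\mu c_i$.

Suppose instead that bin $i$ holds a joker, with label $(s,k)$. Put $B_i=\theta_k\pi^s+\Theta$. Lift each element to $\mu$ distinct elements of $R$, and replace one of the lifts lying in $\pp$ by $0$. This gives a set of size $\mu q$.

In both cases the set has at most $\mu$ elements in each class modulo $\pp$. Let $A_i$ be a subset of size $a_i$ containing $0$. Given $0\ne x\in A$, let $(s,k)$ be the largest of the leading positions of the nonzero $x_i$. The coordinates of the $x_i$ at this position are represented by non-negative integers, not all zero. Their sum is at most the number of coins of value $p^k$ if $s=0$, and at most the number of jokers labelled $(s,k)$ if $s\ge1$. Either number is $p^{m_s(v)}-1$. So $\sum_ix_i\not\equiv0\pmod{\pp^v}$.
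\end{proof}

For a general profile we use $d_j$ linear congruences modulo $\pp^{v_j}$ for each $j$, all in disjoint sets of variables. Their purses add up to the purse of the profile, and Lemma \ref{BUILD} applies to each one separately.

If $v_j=1$, the corresponding linear forms $L_1,\ldots,L_{d_j}$ can be merged into one polynomial $N(L_1,\ldots,L_{d_j})$. Here $N$ is a lift to $R$ of the norm form of $\F_{q^{d_j}}/\F_q$, which has degree $d_j$ and only the trivial zero over $\F_q$. The solution set does not change.

\section{The Sharp Restricted Variable Warning's Second Theorem}

\subsection{Proof of the Main Theorem}

\begin{proof}
a) Step 1: We pass to equations over $\F_q$. A bar denotes reduction modulo $\pp$. Introduce variables $T_i$ and $U_{i,b}$ for $1\le i\le n$ and $b\in A_i$, and substitute
\[ X_i=T_i+\sum_{b\in A_i}\big(b-[\bar b]\big)U_{i,b}. \]
For $x\in A$, let $y(x)$ be the point over $\F_q$ with $T_i=\bar x_i$, with $U_{i,x_i}=1$, and with all other $U_{i,b}=0$. At $[y(x)]$ the right side above takes the value $x_i$.

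The substitution turns $P_j$ into $\sum_sQ_{j,s}\pi^s$, where $Q_{j,s}\in W[T,U]$ has degree at most $d_j$. Since $b-[\bar b]\in\pi\OO$, every monomial involving $U$ has its coefficient in $\pi\OO$. Its coefficient in $Q_{j,0}$ therefore lies in $pW$. Let $Q_{j,s,h}$ be the polynomials attached to $Q_{j,s}$ by Lemma \ref{WITT}. By (\ref{SPLIT}), the indicator function of the solution set in $A$ is $x\mapsto\Phi(y(x))$, where
\[ \Phi=\prod_{j=1}^r\ \prod_{s=0}^{e-1}\ \prod_{0\le h<m_s(v_j)}\big(1-Q_{j,s,h}^{\,q-1}\big). \]

Step 2: We expand $\Phi$. As $q-1=(p-1)(1+p+\cdots+p^{\ell-1})$, it is a signed sum of terms $\prod_{k<\ell}(GH)^{p^k}$. Here $G$ is a product of some of the $Q_{j,0,h}^{\,p-1}$, and $H$ is a product of some of the $Q_{j,s,h}^{\,p-1}$ with $s\ge1$. Lemma \ref{WITT}a) gives
\[ \deg G\le M,\qquad \deg H\le J/\ell. \]
By Lemma \ref{WITT}c), $G$ lies in $\F_q[T,U^p]$, and only its factors with $h\ge1$ involve $U$. So its total degree in $U$ is at most $\sum_jd_j(p^{m_0(v_j)}-p)=pE$. Raising to the power $p^k$ is additive. Hence $\Phi$ is a linear combination of monomials
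\begin{equation}\label{MONO}
\prod_{k=0}^{\ell-1}(\alpha_k\beta_k)^{p^k},
\end{equation}
in which each $\alpha_k$ is a monomial of such a $G$ and each $\beta_k$ is a monomial of such an $H$.

Step 3: We attach a payment to (\ref{MONO}), counting factors with multiplicity.
\begin{itemize}
\item For each factor $T_i$ of $\alpha_k$, put a coin $p^k$ in bin $i$.
\item For each factor $U_{i,b}^p$ of $\alpha_k$, trade $p$ coins $p^k$ for a joker and put it in bin $i$.
\item For each factor $T_i$ or $U_{i,b}$ of $\beta_k$, put an original joker in bin $i$.
\end{itemize}
By Step 2 this uses at most $M$ coins and $E$ trades for each $k$, and at most $J$ original jokers in all. So it is a payment $c$. Evaluated at $y(x)$, the monomial (\ref{MONO}) is a product $\prod_if_i(x_i)$ in which $f_i(x_i)=\bar x_i^{\,c_i}$ whenever $c_i<\infty$.

Step 4: For $t<\infty$, let $V_i(t)$ consist of the functions $x\mapsto g(\bar x)$ on $A_i$, where $g$ is a polynomial over $\F_q$ of degree at most $t$. A nonzero function of this kind vanishes on at most $t$ residue classes, hence at no more than $\mu t$ points of $A_i$. If $\zz_A\ne0$, apply Lemma \ref{FOOT} to the indicator function, with $w_i(t)=\max(1,a_i-\mu t)$ and with $\mathcal C$ the set of payments.

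b) This follows from Lemma \ref{COINS}a) and the definition of $\mm$.
\end{proof}

\subsection{The Optimal Density}

\begin{proof}[Proof of Theorem \ref{DENSITY}]
If $a\le(1+\mu)^p$, then $u_k^p\ge a$ for every $k$. Parts a) and b) therefore follow from Theorem \ref{MAIN}a) and Lemma \ref{COINS}b). For part c), give every coin and every joker a bin of its own. Let the bin of a coin $p^k$ have size $u_k$, and let the bin of a joker have size $a$. The product of the sizes is $\Gamma$, and \S2.4 supplies a system with exactly one solution.
\end{proof}

\subsection{Prescribed Sizes}

In this subsection $\mu=1$. Divide the coins of each linear congruence in \S2.4 into \textbf{rolls}, each containing $p-1$ coins of every value. There are $D=M/(p-1)$ rolls in all, and each is worth $q-1$.

Call a set $S$ of bins \textbf{clearable} if some system with the given profile, in the variables $X_i$ with $i\in S$, has exactly one solution in some grid of multiplicity $1$ with sizes $(a_i)_{i\in S}$. Leaving the other variables free gives $\zeta\le\prod_{i\notin S}a_i$. Thus
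\begin{equation}\label{CLEAR}
\sum_{i\in S}\log a_i\ \le\ L:=\log\frac{a_1\cdots a_n}{\zeta}\qquad\text{for every clearable } S.
\end{equation}
A \textbf{batch} is either a single bin or a set of bins with $\sum_i\lceil(a_i-1)/p^{\ell-1}\rceil\le p-1$. One roll suffices to pay at least $a_i-1$ into every bin of a batch. So by Lemma \ref{BUILD}, $S$ is clearable in each of the following cases:
\begin{itemize}
\item[(i)] every $i\in S$ can be given its own coin or original joker of value at least $a_i-1$;
\item[(ii)] $S$ is a union of at most $D$ batches.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{SIZES}]
Bins with $a_i=1$ may be discarded. Take a payment $c$ that attains $\cc=\cc_1(a_1,\ldots,a_n)$, and define $\tau_i$ as in Lemma \ref{COINS}c). By Theorem \ref{MAIN}a) and that lemma,
\begin{equation}\label{TAU}
L\ \le\ \log\frac{a_1\cdots a_n}{\cc}\ \le\ \sum_{i}\tau_i\log a_i.
\end{equation}

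a) Give a coin $p^k$ the weight $\min(1,p^k/(a-1))$ and a joker the weight $1$. Then $\tau_i$ is at most the total weight in bin $i$, and the purse has weight $\nu$. If $E=0$ there are no trades. If $a\le p$ every coin weighs at least $1/p$, so no trade increases the weight. Hence $\sum_i\tau_i\le\nu$, and (\ref{TAU}) gives $\zeta\ge a^{n-\nu}$.

b) The formula for $\nu$ follows by summing a geometric series. In each roll, the coins of value less than $p^\kappa$ add up to $a-1$; put them together in one bin. Give every other coin and every joker a bin of its own. By Lemma \ref{BUILD}, any set of at most $\nu$ bins is clearable. So $\zeta\le a^{\max(0,n-\nu)}$, and the reverse inequality follows from a) and $\zeta\ge1$.

c) We split the last sum in (\ref{TAU}) into four parts and bound each by means of (\ref{CLEAR}).

Step 1: The bins that hold an original joker, or a coin of value at least $a_i-1$, form a clearable set by (i). They contribute at most $L$.

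Step 2: At most $\ell E$ other bins hold a traded joker. If $E=0$ there are none. If $e>1$, then $m_1(v)\ge m_0(v)-1$ gives $\ell E\le J$, so these bins contribute at most $L$ by (i). In every case $E\le D$, so they contribute at most $\ell L$ by (ii).

Among the remaining bins, let $S_k$ consist of those with $p^k\le a_i-1<p^{k+1}$. They hold only coins of value at most $p^k$, so
\begin{equation}\label{BUDGET}
\sum_{i\in S_k}\tau_i(a_i-1)\le\sum_{i\in S_k}c_i\le Dp^{k+1}.
\end{equation}

Step 3: Let $k<\ell-1$. By (\ref{BUDGET}), $\sum_{i\in S_k}\tau_i\le Dp\le2M$. So the contribution of $S_k$ is at most the sum of $\log a_i$ over its $2M$ largest bins, or over all of its bins if it has fewer. A coin $p^{k+1}$ pays for any one of them. By (i), the selected bins for all $k<\ell-1$ together split into two clearable sets. The total contribution is at most $2L$.

Step 4: List the bins of $S_{\ell-1}$ in increasing order of size. Cut the list into batches, each time removing the longest initial segment that is a batch. Over any two consecutive batches we then have $\sum\lceil(a_i-1)/p^{\ell-1}\rceil\ge p$. Since $\lceil t\rceil\le2t$ for $t\ge1$, this gives $\sum(a_i-1)\ge q/2$. Let $S'$ be the union of the first $4D$ batches, or of all of them if there are fewer, and let $S''=S_{\ell-1}\setminus S'$. We claim that
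\begin{equation}\label{KNAP}
\sum_{i\in S''}\tau_i\log a_i\le\sum_{i\in S'}(1-\tau_i)\log a_i.
\end{equation}
We may assume $S''\ne\varnothing$, and then $\sum_{i\in S'}(a_i-1)\ge Dq$. The ratio $(\log a_i)/(a_i-1)$ is non-increasing along the list. Let $\rho$ be its value at the last bin of $S'$. Using (\ref{BUDGET}) in the middle step,
\[ \sum_{S''}\tau_i\log a_i\le\rho\sum_{S''}\tau_i(a_i-1)\le\rho\sum_{S'}(1-\tau_i)(a_i-1)\le\sum_{S'}(1-\tau_i)\log a_i. \]
This is (\ref{KNAP}). So $S_{\ell-1}$ contributes at most $\sum_{S'}\log a_i$, which is at most $4L$ by (ii).

Adding the four contributions gives the stated values of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FIELD}]
Write $\F_q$ as $R/\pp$ for a suitable $K$, and lift the polynomials and the grid. Then $\mu=1$, $M=(p-1)d$ and $J=E=0$. Part a) is Theorem \ref{DENSITY}a) with $a=q$, and part b) follows from Theorem \ref{SIZES}b). The examples attaining these bounds use at most $\ell(p-1)d$ variables, and further variables can be left free. The norm forms of \S2.4 give them the degrees $d_1,\ldots,d_r$.
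\end{proof}

\subsection{Trades Are Necessary}

Let $e=1$. On the grid of Teichm\"uller representatives, Lemma \ref{WITT} and Theorem \ref{W2} give $\zz_A=0$ or $\zz_A\ge q^{n-M/(p-1)}$. If Theorem \ref{MAIN} held without trades, the same bound would hold for all complete residue systems modulo $\pp$. In particular, one linear congruence modulo $\pp^v$ could have a unique solution in such a grid only for $n\le(p^v-1)/(p-1)$. This is true for $\ell=1$ by Theorem \ref{CFS}, but it is false in general.

\begin{prop}\label{BRICK}
Let $e=1$, let $h\in\Z^+$ satisfy $(\ell+1)h<2p^{v-1}$, and put $n=\ell h$. There are complete residue systems $A_1,\ldots,A_n$ modulo $\pp$ such that $x_1+\cdots+x_n\equiv0\pmod{\pp^v}$ has exactly one solution in $A$.
\end{prop}

\begin{proof}
Let $\Lambda\subset\Z^\ell$ be the lattice of vectors with even coordinate sum. Identify the additive group of $R/\pp^v$ with $\Lambda/p^v\Lambda$, so that classes modulo $\pp$ become classes modulo $p\Lambda$. An axis-parallel half-open box with one side of length $2p$ and all other sides of length $p$ is a fundamental domain for $p\Lambda$. Place it so that its first side is $(0,p]$ or $(0,2p]$ and its other sides are centered at $0$. Its points in $\Lambda$ form a complete residue system. In this system, replace the point of $p\Lambda$ by $0$.

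Let $A_1,\ldots,A_n$ be these sets, with each of the $\ell$ choices of the long side used $h$ times. For $0\ne x\in A$, the first coordinate of $\sum_ix_i$ is positive and at most $(\ell+1)hp<2p^v$. The other coordinates have absolute value at most $(\ell+1)hp/2<p^v$. If the sum lay in $p^v\Lambda$, these other coordinates would vanish, and the first would then be a multiple of $2p^v$. This is impossible.
\end{proof}

For $R=\Z[i]$, $\pp=(11)$ and $v=2$ we may take $h=7$. This gives $n=14$, whereas $(p^v-1)/(p-1)=12$. So trades cannot be removed from Theorem \ref{MAIN}. The example does not exceed the constant $\Gamma$, and we leave the following open.

\begin{ques}
Does the bound $\zz_A\ge\#A/\Gamma$ hold for solvable systems when $E>0$ and $a>(1+\mu)^p$?
\end{ques}

\section{Combinatorial Applications}

\subsection{Uniquely Represented Sums}

Let $A_1,\ldots,A_n$ be subsets of $(\Z/p\Z)^\ell$, and suppose that some element has exactly one representation $x_1+\cdots+x_n$ with $x_i\in A_i$. Then $\sum_i(a_i-1)\le q-1$ by \cite{Br11}. If all $a_i\ge2$, then also $n\le\ell(p-1)$ by Olson's value of the Davenport constant \cite{Ol69}. Both facts are contained in the following exact criterion.

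\begin{thm}
Let $a_1,\ldots,a_n\in\Z^+$. The following are equivalent: \\
(i) There are subsets of $(\Z/p\Z)^\ell$ of sizes $a_1,\ldots,a_n$ whose sumset has a uniquely represented element. \\
(ii) One can distribute $p-1$ coins of each of the values $1,p,\ldots,p^{\ell-1}$ among $n$ bins so that bin $i$ receives at least $a_i-1$.
\end{thm}

\begin{proof}
Identify the group with $\F_q$. The coins in (ii) are the purse of one linear equation, so (i) implies (ii) by Theorem \ref{MAIN}a). Every payment from this purse is plain and has all $c_i\le q-1$, so (ii) implies (i) by Lemma \ref{BUILD}.
\end{proof}

\subsection{Generalized Subsequences}

The count of weighted subsequences in \cite[\S4.2]{CFS17} requires the permitted weights to be incongruent modulo $p$. We can now allow any finite sets of weights.

\begin{thm}
Let $G=\bigoplus_{j=1}^r\Z/p^{v_j}\Z$, let $g,g_1,\ldots,g_n\in G$, and let $A\subset\Z^n$ be a grid of multiplicity at most $\mu$ modulo $p$. The number of $x\in A$ with $\sum_ix_ig_i=g$ is either $0$ or at least
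\[ \#A\cdot(1+\mu)^{-\sum_j(p^{v_j}-1)}. \]
For every $G$ and $\mu$, equality occurs for some $n$, $A$, $g$ and $g_1,\ldots,g_n$.
\end{thm}

\begin{proof}
Apply Theorem \ref{DENSITY} with $K=\Q$, all $d_j=1$ and $a=\mu p$.
\end{proof}

\subsection{Linear Shannon Capacity}

Let $\varnothing\ne S\subset\F_q^\times$, and let $V\subset\F_q^n$ be a subspace that meets $(S\cup\{0\})^n$ only in $0$. When $S=-S$, these subspaces are the linear independent sets in the $n$th strong power of the Cayley graph of $S$. Guruswami and Riazanov \cite{GR21} showed that they satisfy $\dim V\le n\big(1-\#S/(q-1)\big)$. The next bound is never weaker, and it is strictly stronger when $\#S<q/p$.

\begin{thm}
We have $\dim V\le n(1-1/\nu_S)$, where
\[ \nu_S=(p-1)\sum_{k=0}^{\ell-1}\min\big(1,\ p^k/\#S\big). \]
\end{thm}

\begin{proof}
The subspace $V$ is cut out by $d=n-\dim V$ linear equations. They have exactly one solution in a grid whose sides have $a=\#S+1$ elements. Theorem \ref{SIZES}a) gives $1\ge a^{n-d\nu_S}$, so $d\ge n/\nu_S$.
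\end{proof}

\end{document}
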